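\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathsf L}
\renewcommand{\SS}{\mathsf S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}

\title{Jump-induced mixed-mode oscillations:\\ sharp parameter range and canard dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mixed-mode oscillations (MMOs) can be generated in three-dimensional slow-fast systems by a jump connection between two fold lines. Patsios, Huzak, De Maesschalck and Popovi\'c associated a piecewise affine map (PAM) to such a system. They showed that its stable cycles yield MMOs when the singular parameter $\epsilon$ lies below an unspecified function of a second small parameter $\delta$. Here, we remove that restriction and prove a converse. The flow is governed by a PAM whose discontinuity is displaced to $\theta\sim\kappa\epsilon^{2/3}/\delta$, with $\kappa$ explicit. For $\kappa\neq0$, the original correspondence therefore ends on a curve $\epsilon\sim K\delta^{3/2}$, which we determine. We also establish the conjectured canard explosion at the discontinuity. Finally, for contracting PAMs and under a transversality condition, we describe all orbits of the return map: almost every orbit tends to a single stable MMO, and the others tend to a hyperbolic set of canards with explicit entropy.
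\end{abstract}

\section{Introduction}

Slow-fast systems with one fast and two slow variables are a standard setting for mixed-mode oscillations (MMOs), in which large-amplitude oscillations (LAOs) are interspersed with small-amplitude oscillations (SAOs). The pattern of a periodic MMO is recorded by its signature $L_1^{s_1}\cdots L_k^{s_k}$, where each block stands for $L_i$ LAOs and $s_i$ SAOs. In most known examples, the SAOs originate at a folded singularity or a Hopf bifurcation \cite{DGKKOW}.

A different mechanism was found by Patsios, Huzak, De Maesschalck and Popovi\'c \cite{PHDP}. In their family, orbits that jump from one fold line pass close to a second one, and the side on which they pass selects one of two relaxation loops. In a window of width $O(\delta)$, the return map is approximated by a piecewise affine map (PAM). Their main result \cite[Theorem 3.2]{PHDP} states that a stable cycle of the PAM which avoids the discontinuity gives a stable MMO with the same signature, for $\delta$ small and $\epsilon\le\epsilon_0(\delta)$. The function $\epsilon_0$ is not estimated, although a heuristic argument there suggests the restriction $\epsilon^{1/3}<\delta$. The dynamics at the discontinuity is left open, with the conjecture that a canard explosion mediates between LAOs and SAOs.

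In this paper, we obtain the following results for the same family.
\begin{itemize}
\item We characterise the parameters for which an MMO with a given signature exists, without prescribing a relation between $\epsilon$ and $\delta$. The condition is that an explicit quantity $\theta(\epsilon,\delta)$ lie in an explicit interval; it is sufficient inside the interval and necessary up to its endpoints (Theorem~\ref{thm:assoc}). The critical scaling is $\epsilon\sim\delta^{3/2}$, rather than $\epsilon\sim\delta^3$ (Corollary~\ref{cor:range}).
\item We prove that the discontinuity hides a canard explosion, and we compute its exponentially small width (Theorem~\ref{thm:canard}).
\item For contracting PAMs, we show that every stable MMO with three or more oscillations per period coexists with chaotic canards. Under a transversality condition, we determine the fate of every orbit in the window (Theorem~\ref{thm:global}).
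\end{itemize}

Our study builds on several strands of earlier work. The delay at a planar fold is classical \cite{MR,KS}, and relaxation oscillation in $\mathbb R^3$ was analysed in \cite{SW}. Planar jump connections are treated in \cite{DDR}; see \cite{HP} for a recent application. The Farey structure of contracting PAMs is well known \cite{Keener,RPB,GAK,GLN}, and we claim no novelty for Proposition~\ref{prop:pam}. That canards can create horseshoes next to stable relaxation cycles is familiar from the forced van der Pol equation \cite{Levi,Haiduc}; see also \cite{GWY,PPZ}, and \cite{GSK} for a numerical study of MMOs. Topological horseshoes in three-dimensional slow-fast systems are also a subject of the thesis \cite{Patsios}, which we know only from its abstract. The cross coordinates in our last proof go back to Shilnikov \cite{Shilnikov}. The main technical step here is a $C^1$-estimate for the passage near the jump connection that is uniform in both parameters. It rests on monotonicity and convexity, and requires no further blow-up.

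The paper is organised as follows. We introduce the model in Section~\ref{sec:model} and state our results in Section~\ref{sec:results}. Section~\ref{sec:maps} provides the transition maps that are needed for the proofs in Section~\ref{sec:proofs}. We work out an example in Section~\ref{sec:example} and conclude in Section~\ref{sec:concl}.

\section{Slow-fast model and assumptions}\label{sec:model}

We consider the family of \cite{PHDP}, written in the slow time $\tau$:
\begin{subequations}\label{eq:sys}
\begin{align}
\epsilon\dot x&=y-F(x,z,\epsilon,\delta)=:f,\\
\dot y&=g(x,y,z,\epsilon,\delta),\\
\dot z&=\delta G(x,y,z,\epsilon,\delta)+zH(x,y,z,\epsilon,\delta).
\end{align}
\end{subequations}
All functions are $C^\infty$-smooth, and $\epsilon,\delta>0$ are small. The restriction of \eqref{eq:sys} to $z=\delta=0$ will be called the \emph{planar system}. We write $F_0(x)=F(x,0,0,0)$ and $g_0(x)=g(x,F_0(x),0,0,0)$. The first three assumptions below express the hypotheses of \cite{PHDP} in coordinates, with the jump connection placed at $y=z=0$.

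\begin{assumption}\label{A1}
The function $F_0$ has four critical points $x_1<x_2<x_3<x_4$, all non-degenerate, of which $x_1$ and $x_3$ are maxima. The values $y_i=F_0(x_i)$ satisfy $0=y_2=y_4<y_3<y_1$. There are $\hat x_4<x_1$ and $\hat x_1>x_4$ with $F_0(\hat x_4)=0$ and $F_0(\hat x_1)=y_1$.
\end{assumption}

We denote the folds by $L_1,\dots,L_4$. From left to right, they separate the branches $\cS_{a_1}$, $\cS_{r_1}$, $\cS_{a_2}$, $\cS_{r_2}$, $\cS_{a_3}$ of the critical manifold, which are alternately attracting and repelling. We write $\cS_{r_1}$ in the plane $z=0$ as $x=x_r(y)$, with $0<y<y_1$.

\begin{assumption}[Reduced flow]\label{A2}
We have $g_0>0$ on $[\hat x_4,x_1]\cup[x_2,x_3]$ and $g_0<0$ on $[x_4,\hat x_1]$.
\end{assumption}

\begin{assumption}[Breaking mechanism]\label{A3}
With $\beta_i=F_z(x_i,0,0,0)$, we have $m:=\beta_4-\beta_2>0$. Moreover, $F_\delta(x_2,0,0,0)=F_\delta(x_4,0,0,0)=:\beta_0$.
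\end{assumption}

These three assumptions are in force throughout. The next one is needed only in Theorems~\ref{thm:canard} and \ref{thm:global}; it holds in the example of \cite{PHDP}.

\begin{assumption}[Flow on the repelling branch]\label{A4}
We have $g_0>0$ on $[x_1,x_2]$.
\end{assumption}

For $\sigma\in[-1,1]$, we define a closed singular orbit $\Gamma_\sigma$ in the plane $z=0$. It jumps from $L_4$ to $L_2$ and climbs $\cS_{r_1}$ to the height $(1-|\sigma|)y_1$. There, it departs to the left if $\sigma<0$ and to the right if $\sigma\ge0$. It then follows attracting branches, jumping at folds, until it is back at $L_4$. In the Hausdorff metric, these orbits form a simple arc. Its ends are the large loop $\Gamma^\LL=\Gamma_{-1}$, through $\cS_{a_1}$, and the small loop $\Gamma^\SS=\Gamma_1$, through $\cS_{a_2}$.

Next, we put $z=\delta Z$, so that $\dot Z=G+ZH$. Along the slow arcs of $\Gamma_\sigma$, we solve the linear equation
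\[
\frac{dZ}{dy}=\frac{G+ZH}{g}\bigg|_{z=\epsilon=\delta=0},
\]
keeping $Z$ constant along jumps. One circuit defines an increasing affine map $N_\sigma$, which depends continuously on $\sigma$. The maps
\[
M_\LL(Z)=a_\LL Z+b_\LL:=N_{-1}(Z)\quad\text{and}\quad M_\SS(Z)=a_\SS Z+b_\SS:=N_1(Z)
\]
do not require Assumption~\ref{A4}. They are the two branches of the PAM in \cite{PHDP}.

Finally, let $\Delta$ be a small section about $y=z=0$ in a plane $x=x_\Delta\in(x_2,x_4)$, and let $\Pi$ be the first return map to $\Delta$. The orbit segment from a point of $\Delta$ to its image is the \emph{loop} of that point. Convergence of loops refers to the Hausdorff metric.

\section{Statement of results}\label{sec:results}

In the planar system, follow a fixed point of $\cS_{a_3}$ near $L_4$ forward to $\Delta$, and call the height of arrival $Y_4(\epsilon)$. Likewise, follow a fixed point of $\cS_{r_1}$ near $L_2$ backward to $\Delta$, and call the height $Y_2(\epsilon)$. Other base points change these heights by exponentially small amounts, and
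\begin{equation}\label{eq:airy}
Y_i(\epsilon)=-\Omega_i\epsilon^{2/3}+o(\epsilon^{2/3}),\qquad
\Omega_i=\Omega_0\Big(\frac{2g_0(x_i)^2}{F_0''(x_i)}\Big)^{1/3}\quad(i=2,4).
\end{equation}
Here, $-\Omega_0\approx-2.338$ is the first zero of the Airy function; see \cite[Section 2]{KS} and \cite{MR}. We define
\begin{equation}\label{eq:theta}
\theta=\frac{Y_2-Y_4}{m\delta}=\big(\kappa+o(1)\big)\frac{\epsilon^{2/3}}{\delta},\qquad
\kappa=\frac{\Omega_4-\Omega_2}{m},\qquad \ell=\delta+|Y_2-Y_4|.
\end{equation}

\begin{definition}
A limit $(\epsilon,\delta)\to(0,0)$ is \emph{admissible} if $\epsilon\ln\ell\to0$. The \emph{shifted PAM} $M^\theta$ equals $M_\LL$ for $Z<\theta$ and $M_\SS$ for $Z>\theta$.
\end{definition}

In the generic case where $\kappa\ne0$, \emph{every} limit is admissible. The PAM of \cite{PHDP} is $M^0$. On $\Delta$, we measure the height relative to the two folds by
\[
V=\frac{y-Y_4-\delta(\beta_4Z+\beta_0)}{\ell}\quad\text{and}\quad
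W=\frac{y-Y_2-\delta(\beta_2Z+\beta_0)}{\ell},
\]
so that
\begin{equation}\label{eq:VW}
W=V+\frac{m(Z-\theta)}{1+m|\theta|}.
\end{equation}
We use $(V,Z)$ as coordinates and set $\cR=\{|V|\le1,\ |Z|\le R\}$, for any fixed $R>0$.

\begin{theorem}\label{thm:return}
Fix $r>0$. In an admissible limit, $\Pi$ is eventually defined on $\cR\cap\{|W|\ge r\}$. On $\cR\cap\{W\le-r\}$, the loops converge to $\Gamma^\LL$, and $\Pi-(0,M_\LL(Z))\to0$ in $C^1$. On $\cR\cap\{W\ge r\}$, they converge to $\Gamma^\SS$, and $\Pi-(0,M_\SS(Z))\to0$ in $C^1$.
\end{theorem}

We encode a signature by a word $w=w_0\cdots w_{q-1}$ in the letters $\LL$ and $\SS$. Let $M_w=M_{w_{q-1}}\circ\dots\circ M_{w_0}$, and suppose that its slope $a_w$ differs from $1$. Then, there is a unique $q$-periodic sequence with $Z_{i+1}=M_{w_i}(Z_i)$. We put
\[
\theta_w^-=\max\{Z_i:w_i=\LL\},\qquad\theta_w^+=\min\{Z_i:w_i=\SS\},\qquad I_w=(\theta_w^-,\theta_w^+),
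\]
with $\max\emptyset=-\infty$ and $\min\emptyset=\infty$. Thus, $M^\theta$ has a cycle with itinerary $w$ precisely when $\theta\in I_w$. By a \emph{family of MMOs with itinerary $w$}, we mean periodic orbits of \eqref{eq:sys}, for a sequence $(\epsilon,\delta)\to(0,0)$, which consist of $q$ loops that converge to $\Gamma^{w_0},\dots,\Gamma^{w_{q-1}}$. The following is our main result.

\begin{theorem}\label{thm:assoc}
Let $w$ be a word with $a_w\ne1$.
\begin{itemize}
\item[(i)] For each $r>0$, there is $c>0$ with the following property. If $\epsilon$, $\delta$ and $\epsilon|\ln\ell|$ are less than $c$, and if $\theta_w^-+r\le\theta\le\theta_w^+-r$, then $\Pi$ has a unique $q$-periodic orbit near the points $(0,Z_i)$. These orbits form a family of MMOs with itinerary $w$. Their multipliers tend to $a_w$ and $0$; in particular, they are stable if $a_w<1$ and of saddle type if $a_w>1$.
\item[(ii)] Conversely, along any family of MMOs with itinerary $w$, the limit is admissible, the intersections with $\Delta$ tend to the points $(0,Z_i)$, and
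\[
\theta_w^-\le\liminf\theta\le\limsup\theta\le\theta_w^+.
\]
\end{itemize}
\end{theorem}

Theorem~\ref{thm:assoc} and \eqref{eq:theta} immediately give the optimal range in \cite[Theorem 3.2]{PHDP}. Note that a limit with $\epsilon=O(\delta^{3/2})$ is always admissible.

\begin{corollary}\label{cor:range}
Let $w$ contain both letters, with $a_w\neq1$ and $0\in I_w$. Set $K_w=(\theta_w^+/\kappa)^{3/2}$ if $\kappa>0$, $K_w=(\theta_w^-/\kappa)^{3/2}$ if $\kappa<0$, and $K_w=\infty$ if $\kappa=0$. For $K<K_w$, the MMO exists for all small $\delta$ and all $0<\epsilon\le K\delta^{3/2}$. For $K>K_w$, no family of MMOs with itinerary $w$ satisfies $\epsilon\ge K\delta^{3/2}$.
\end{corollary}

Our next result covers the strip that is omitted from Theorem~\ref{thm:return}. For $0<h<y_1$, let $\Delta_h$ be a fixed narrow section $\{y=h,\ |x-x_r(h)|\le\varrho\}$, and define the slow divergence integral
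\[
\mathcal I(h)=\int_0^h\frac{|F_0'(x_r(y))|}{g_0(x_r(y))}\,dy.
\]

\begin{theorem}\label{thm:canard}
Under Assumption~\ref{A4}, the following statements hold in an admissible limit.
\begin{itemize}
\item[(i)] The map $\Pi$ is eventually defined and smooth on all of $\cR$. For each $(V,Z)\in\cR$, there is $\sigma$ such that the loop is $o(1)$-close to $\Gamma_\sigma$ and $\Pi(V,Z)=(0,N_\sigma(Z))+o(1)$, uniformly on $\cR$.
\item[(ii)] Along any path in $\cR$ from $\{W\le-r\}$ to $\{W\ge r\}$, with $r>0$ fixed, every $\Gamma_\sigma$ is $o(1)$-close to the loop of some point.
\item[(iii)] The points of $\cR$ whose loops meet $\Delta_h$ are those in a strip $W^-(Z)\le W\le W^+(Z)$. Here, $W^\pm\to0$ in $C^1$ and
\[
W^+-W^-=\exp\big(-(\mathcal I(h)+o(1))/\epsilon\big).
\]
\end{itemize}
\end{theorem}

For the remainder of this section, we suppose that $a_\LL,a_\SS<1$, as in the classification of signatures in \cite{PHDP}. Let $Z_\LL$ and $Z_\SS$ be the fixed points of $M_\LL$ and $M_\SS$. If $Z_\LL\le Z_\SS$, then one side of $\theta$ is invariant, and $M^\theta$ has no mixed cycles. We therefore also suppose that $Z_\SS<Z_\LL$.

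The \emph{Farey words} are $\LL$, $\SS$, and the concatenations $uv$ over all pairs $(u,v)$ that arise from $(\LL,\SS)$ by repeated substitutions $(u,v)\mapsto(u,vu)$ or $(u,v)\mapsto(uv,v)$. Their letter counts $(n_\LL,n_\SS)$ run once through all coprime pairs, as in the Stern--Brocot tree. Let $\mathcal P$ be the set of points whose orbit under $M^\theta$ hits $\theta$, including $\theta$ itself.

\begin{proposition}\label{prop:pam}
The intervals $I_w$ of the Farey words are disjoint and cover almost all of $\mathbb R$. We have $I_\SS=(-\infty,Z_\SS)$ and $I_\LL=(Z_\LL,\infty)$, while the other intervals have length
\begin{equation}\label{eq:length}
|I_w|=(1-a_\LL)(1-a_\SS)(Z_\LL-Z_\SS)\,\frac{a_\LL^{n_\LL-1}a_\SS^{n_\SS-1}}{1-a_w}.
\end{equation}
Up to cyclic permutation, no other primitive word satisfies $\theta_w^-\le\theta_w^+$.

If $\theta\in I_w$, then $\mathcal P$ is closed and discrete, it contains neither $M_\LL(\theta)$ nor $M_\SS(\theta)$, and the cycle attracts all points outside $\mathcal P$. If, moreover, $w$ has length $q\ge2$, then exactly $q-1$ points of $\mathcal P$ lie between $M_\SS(\theta)$ and $M_\LL(\theta)$. They hit $\theta$ after $0,1,\dots,q-2$ steps.
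\end{proposition}

Together with Theorem~\ref{thm:assoc}, this confirms the Stern--Brocot organisation of signatures that is asked about in \cite[Section 7]{PHDP}.

\begin{definition}
Let $\theta_0\in I_w$ for a Farey word $w$, and let $\mathcal P$ refer to $M^{\theta_0}$. The set of \emph{returning canards} is $\Sigma=\{\sigma:N_\sigma(\theta_0)\in\mathcal P\}$. For $\sigma\in\Sigma$, let $n(\sigma)-1$ be the number of steps after which $N_\sigma(\theta_0)$ hits $\theta_0$. We call $\theta_0$ \emph{regular} if every $\sigma\in\Sigma$ satisfies
\[
\sigma\notin\{0,\pm1,1-y_3/y_1\}\quad\text{and}\quad\partial_\sigma N_\sigma(\theta_0)\neq0.
\]
\end{definition}

The excluded values of $\sigma$ are those for which the canard departs at the height of a fold. For regular $\theta_0$, the set $\Sigma$ is closed and discrete, and hence finite.

\begin{theorem}\label{thm:global}
Let Assumption~\ref{A4} hold, let $w$ be a Farey word of length $q$, and let $\theta_0\in I_w$. Fix $R$ sufficiently large. In an admissible limit with $\theta\to\theta_0$, we eventually have $\Pi(\cR)\subset\cR$, as well as (i) and (ii) below.
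\begin{itemize}
\item[(i)] If $q\ge2$, the topological entropy of $\Pi$ on $\cR$ is at least $\ln\lambda_q$, where $\lambda_q\geq 1$ solves $\lambda^{-1}+\dots+\lambda^{-(q-1)}=1$. In particular, it is positive for $q\ge3$.
\item[(ii)] If $\theta_0$ is regular, then $\Pi$ has a hyperbolic set $\Lambda$ of saddle type. On $\Lambda$, it is conjugate to the edge shift of the graph that consists of one cycle of length $n(\sigma)$ for each $\sigma\in\Sigma$, joined at a common vertex. Every orbit in $\cR$ converges either to the stable MMO with itinerary $w$ or to an orbit in $\Lambda$, and the latter orbits fill a set of Lebesgue measure zero. If $\Sigma\ne\emptyset$, the entropy of $\Pi$ on $\cR$ equals $\ln\lambda$, where
\[
\sum_{\sigma\in\Sigma}\lambda^{-n(\sigma)}=1.
\]
For $q\geq2$, we have $\lambda=\lambda_q$ whenever $\sigma\mapsto N_\sigma(\theta_0)$ is one-to-one.
\end{itemize}
Moreover, almost every $\theta_0\in\mathbb R$ is regular, provided that no composition $M_v\circ N_\sigma$ is the identity, where $v$ is any word, possibly empty. That proviso holds, for instance, if $H<0$ on the critical manifold.
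\end{theorem}

\section{Computation of transition maps}\label{sec:maps}

We use two standard facts, in addition to \eqref{eq:airy}. Throughout, $Z$ ranges over a compact interval, unless stated otherwise.

\smallskip\noindent
(F) \emph{Normally hyperbolic passage} \cite{Fenichel,Jones}. Consider a compact set of points whose layer orbits tend to an attracting branch. Suppose that the reduced flow, with $g\ne0$, carries the landing points in positive time to a level $y=\mathrm{const}$ without meeting a fold. As $(\epsilon,\delta)\to0$, the transition map to that level converges in $C^1$ to its singular limit, and $dx/dy\to1/F_0'$ on arrival. This follows from Fenichel's normal form for the $(x,y,Z)$-system, in which $\delta\ge0$ is a regular parameter.

\smallskip\noindent
(R) \emph{Regular fast passage.} Between two sections $x=\mathrm{const}$ that are joined by a layer orbit with $f\neq0$, the transition map has the form
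\[
(y,Z)\mapsto\big(y+\epsilon A_1(y,z,\epsilon,\delta),\ Z+\epsilon A_2(y,Z,\epsilon,\delta)\big),
\]
with $A_1$ and $A_2$ smooth. This is seen by taking $x$ as the independent variable.

\subsection{Singular limits of orbits}

\begin{lemma}\label{lem:limit}
Consider orbits that start on $\Delta$, with $(y,z,\epsilon,\delta)\to0$ and $Z$ not necessarily bounded. Along a subsequence, either they follow $\cS_{r_1}$ from $L_2$ up to a positive height, or their loops converge to $\Gamma^\LL$ or $\Gamma^\SS$. Under Assumption~\ref{A4}, a subsequence of the loops converges to some $\Gamma_\sigma$. If the loops converge to $\Gamma_\sigma$, and if $N_\sigma(Z)=aZ+b$, then $z$ returns to
\begin{equation}\label{eq:zreturn}
z_+=(a+o(1))z+(b+o(1))\delta.
\end{equation}
\end{lemma}

\begin{proof}
On bounded intervals of slow time, we have $z=o(1)$. Surround the folds by boxes $|x-x_i|\le\varrho$, $|y-y_i|\le\varrho^3$, and the arcs between them by thin tubes. Outside these sets, $|\dot x|\ge c/\epsilon$, so orbits move along layer orbits in time $O(\epsilon)$. A tube about an attracting arc can be left only through its ends. A tube about a repelling arc can be entered only through its ends. Since $g\ne0$ at the folds, each box is left after a time $O(\varrho^3)$.

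At $L_1$ and $L_3$, orbits leave through the top or the right side, and then jump to the right. At $L_4$, they leave through the bottom or the left side, and then jump to the left. At $L_2$, they leave through the top or the left side. They then proceed to $\cS_{a_1}$ or $\cS_{a_2}$, or they follow $\cS_{r_1}$. In the last case, under Assumption~\ref{A4}, they either leave the tube to one side or reach $L_1$. Letting $\varrho\to0$ along a diagonal subsequence, we obtain the first two claims.

This description also shows that the time integral of a continuous function converges to its integral over the slow arcs, with respect to $dy/g_0$. Variation of constants in $\dot z=\delta G+zH$ now gives \eqref{eq:zreturn}.
\end{proof}

\subsection{Variational equations near a fold}

Fix a small $\rho>0$, and let $\mathcal B_i=\{|x-x_i|\le\rho,\ |y-y_i|\le\rho\}$. We always let $(\epsilon,\delta)\to0$ first and $\rho\to0$ afterwards. The constants $C$ and $c$, and those in $O(\cdot)$, do not depend on $\rho$, except in exponential terms $e^{\pm c/\epsilon}$. The $o(1)$-terms may depend on $\rho$.

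In $\mathcal B_i$, we have $f=O(\rho)$ and $g\ne0$. With $y$ as the independent variable,
\[
\epsilon x_y=\phi:=f/g\quad\text{and}\quad Z_y=\psi:=(G+ZH)/g.
\]
Let $(\xi,\zeta)$ be a variation of $(x,Z)$ at constant $y$, and let $p=x_y$. Then,
\begin{equation}\label{eq:var}
\epsilon\xi_y=\phi_x\xi+\delta\phi_z\zeta,\qquad
\zeta_y=\psi_x\xi+\psi_Z\zeta,\qquad
\epsilon p_y=\phi_xp+B,
\end{equation}
where $B=\phi_y+\delta\phi_z\psi=1/g+O(\rho)$. Let $U>0$ solve $\epsilon U_y=\phi_xU$, with $U=|p|$ initially, and put
\[
\gamma=p/U\quad\text{and}\quad\alpha=-\xi/U.
\]
Since $\gamma_y=B/(\epsilon U)$, and since $B$ has the sign of $g$, \emph{the function $\gamma$ increases with time}. As $-\phi_z/B=\beta_i+O(\rho)$, we obtain from \eqref{eq:var} that
\begin{equation}\label{eq:key}
d\alpha=\delta\big(\beta_i+O(\rho)\big)\zeta\,d\gamma,\qquad
|d\zeta|\le C(|\xi|+|\zeta|)\,|dy|,\qquad
|\xi|\,|dy|=\Big|\frac\alpha\gamma\Big|\,|dx|.
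\end{equation}
On a section $x=\mathrm{const}$, the same variation is represented by
\begin{equation}\label{eq:section}
(dy,dZ)=(\eta,\zeta+\psi\eta),\quad\text{with }\eta=-\xi/p=\alpha/\gamma.
\end{equation}

We also need a comparison with the planar system. Write $\phi^0(x,y)$ for $\phi$ at $z=\delta=0$. Along an orbit segment in $\mathcal B_i$, we have $Z=Z_*+O(\rho)$, where $Z_*$ is any of its $Z$-values. For $i=2,4$, Taylor's formula gives
\begin{equation}\label{eq:compare}
\phi=\phi^0(x,y-s)+O(\rho\delta)\quad\text{on }\mathcal B_i,\qquad s=\delta(\beta_iZ_*+\beta_0),
\end{equation}
while $\phi^0_y=1/g+O(\rho)$ is bounded away from zero.

\subsection{Forward and backward maps to the section}

Consider a point whose layer orbit lands on $\cS_{a_1}$ with $0\le y<y_1$, on $\cS_{a_2}$ with $0<y<y_3$, or on $\cS_{a_3}$ with $0<y\le y_1$. Near it, let $T^+$ be the map that follows the flow past $L_4$ to $\Delta$.

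Similarly, consider a point whose backward layer orbit lands on $\cS_{r_1}$, with $g_0>0$ between the landing point and $L_2$. Near it, let $T^-$ be the map that follows the backward flow past $L_2$ to $\Delta$. We denote by $T_0^\pm(y,Z)$ the values of $Z$ that result from the corresponding singular orbits.

\begin{lemma}\label{lem:T}
In an admissible limit,
\[
(V,Z)\circ T^+\to(0,T_0^+)\quad\text{and}\quad(W,Z)\circ T^-\to(0,T_0^-)
\]
in $C^1$, as functions of $(x,y,Z)$. In any limit $(\epsilon,\delta)\to(0,0)$,
\begin{equation}\label{eq:rough}
y\circ T^+=Y_4+O(\delta)+O(e^{-c/\epsilon}).
\end{equation}
\end{lemma}

\begin{proof}
Reversing time and reflecting $x$ turns $L_2$ into a fold of the same type as $L_4$, so it suffices to treat $T^+$. Uniform convergence of $Z\circ T^+$ follows as in Lemma~\ref{lem:limit}.

\emph{Derivatives.} Consider the passage of $L_i$, for $i=1,3,4$. It starts on the attracting branch at $|y-y_i|=\rho^3$, with variation $(\xi_0,\zeta_0)$, and ends at $|x-x_i|=\rho$. By (F), we have $p>0$ initially. Hence, $\gamma\ge1$ throughout, and $x$ is monotone. During any fixed short initial time interval, $U$ decays exponentially, whereas $p$ stays away from zero. Thus, $\gamma\ge e^{c/\epsilon}$ after that interval. As the interval is arbitrarily short, $\int|dx|/\gamma=o(1)$.

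By \eqref{eq:key}, we have $|\alpha/\gamma|\le|\alpha_0|/\gamma+C\delta\sup|\zeta|$, where $\alpha_0=-\xi_0/p_0$. Inserting this into the bound for $d\zeta$, we find
\[
\zeta=\zeta_0+O(\rho)|\zeta_0|+o(1)|\xi_0|
\]
along the passage. We integrate the equation for $\alpha$ once more and use $e^{-c/\epsilon}=o(\ell)$. At the exit, this gives
\[
\eta=\alpha/\gamma=\delta\beta_i\zeta_0+O(\rho\delta)|\zeta_0|+o(\ell)(|\xi_0|+|\zeta_0|).
\]
The map $T^+$ is composed of at most two such passages and of maps of types (F) and (R). The singular limits of the latter have $Z$-components whose derivatives are bounded independently of $\rho$. By \eqref{eq:section}, we conclude that $d(Z\circ T^+)=dT_0^++O(\rho)+o(1)$. Since $dV=(dy-\delta\beta_4\,dZ)/\ell$, we also obtain $d(V\circ T^+)=O(\rho)+o(1)$.

\emph{Height.} By \eqref{eq:compare}, the vertical translates of planar orbits by $s\pm C\rho\delta$ are barriers for our orbit in $\mathcal B_4$, if $C$ is large. We start the upper translate to the left of our orbit and the lower one to its right, both at the level $y=\rho^3$ and in the basin of $\cS_{a_3}$. The exit heights of the two planar orbits agree with that of the orbit defining $Y_4$, up to $O(e^{-c/\epsilon})$ \cite[Theorem 2.1]{KS}. Applying (R), we arrive at
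\[
y\circ T^+=Y_4+\delta(\beta_4\,Z\circ T^++\beta_0)+O(\rho\delta)+O(e^{-c/\epsilon}).
\]
This proves \eqref{eq:rough}. In an admissible limit, it shows that $V\circ T^+=O(\rho)+o(1)$. Since $T^+$ does not depend on $\rho$, the lemma follows.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:return}}

Take a point of $\cR$ with $|W|\ge r$ and a tangent vector with $|dV|,|dZ|\le1$. We choose $\rho$ small compared with $r$; constants will not depend on $r$. If such orbits followed $\cS_{r_1}$ to a positive height, then Lemma~\ref{lem:T}, applied to $T^-$, would give $W\to0$. By Lemma~\ref{lem:limit}, the only possible limits of the loops are therefore $\Gamma^\LL$ and $\Gamma^\SS$.

The planar orbit that defines $Y_2$ has $p<0$ in $\mathcal B_2$, by (F) and the monotonicity of $\gamma$. We write it as a decreasing graph $x=x^*(y)$, or as $y=y^*(x)$. By (R), our orbit enters $\mathcal B_2$ at $x=x_2+\rho$, at the height
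\begin{equation}\label{eq:entry}
y_{\rm in}=y^*(x_2+\rho)+s+\ell\,(W+o(1)),
\end{equation}
with $s$ as in \eqref{eq:compare}. On entry, $\gamma=-1$, $\alpha=O(\ell)$ and $\zeta=dZ+o(1)$. Let $\nu=1+\sup|\zeta|$, where the supremum is taken over the passage through $\mathcal B_2$ that is specified in each case below. By \eqref{eq:key},
\begin{equation}\label{eq:alpha}
|\alpha|\le C\ell\nu\,(2+\gamma).
\end{equation}

\emph{The case $W\ge r$.} We follow the orbit up to $y=\rho^3$, and we compare it with $\underline x(y)=x^*(y-s-r\ell/2)$. By \eqref{eq:entry}, the difference $D=x-\underline x$ is positive initially. By \eqref{eq:compare}, we have $\epsilon\underline x_y\le\phi(\underline x)-cr\ell$, where $\phi$ is evaluated at the $(y,Z)$-values of our orbit. Now, $\phi$ is concave in $x$, as $\phi_{xx}=-F_{xx}/g+O(\rho)<0$. Hence,
\[
\epsilon D_y\ge\phi_xD+cr\ell,
\]
with $\phi_x$ taken along our orbit. The function $X=U+p=U(1+\gamma)\geq0$ vanishes initially and solves $\epsilon X_y=\phi_xX+B$. Comparison yields $D\ge cr\ell X$.

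In particular, the orbit stays to the right of $\underline x$, and it cannot leave $\mathcal B_2$ to the right, where $f<0$. The loops therefore converge to $\Gamma^\SS$. Moreover, $D\le2\rho$ implies the crucial bound
\[
\ell X\le C\rho/r.
\]
Since $U(2+\gamma)=2X-p$, it follows from \eqref{eq:alpha} that $|\xi|\le C\ell\nu(2X-p)$. Thus,
\[
\int|\xi|\,dy\le C\nu(\rho^2/r+\ell\rho).
\]
By \eqref{eq:key}, $\nu$ is bounded and $\zeta=dZ+O(\rho/r)+o(1)$. As $x$ increases along $\cS_{a_2}$, the function $\gamma$ has become positive before $y=\rho^3$. At that level, we hence have $p>0$ and $|\xi|\le C\ell X=O(\rho/r)$. We now apply Lemma~\ref{lem:T} and note that $\partial_ZT_0^+\to a_\SS$ as $\rho\to0$. This proves the claim for $W\ge r$.

\emph{The case $W\le-r$.} We compare the orbit with $\bar y(x)=y^*(x)+s-r\ell/2$. By \eqref{eq:entry}, the difference $E=\bar y-y$ has initial value $E_0\ge r\ell/3$. As long as $E\ge0$, \eqref{eq:compare} gives
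\[
\phi(x,y)\le\phi(x,\bar y)<\phi^0(x,y^*)<0,
\]
where $\phi$ is evaluated at the $Z$-value of our orbit. We may thus take $t=-x$ as the independent variable. With $\chi=-1/\phi$, we have $y_t=\epsilon\chi(x,y)$ and $\bar y_t\ge\epsilon\chi(x,\bar y)$. The function $\chi$ is convex in $y$, because
\[
\chi_{yy}=\phi_{yy}/\phi^2-2\phi_y^2/\phi^3>0
\]
when $\phi$ is small and negative. Therefore, $E_t\ge\epsilon\phi_y\phi^{-2}E$. In particular, $E$ increases, the orbit leaves $\mathcal B_2$ at $x=x_2-\rho$, and the loops converge to $\Gamma^\LL$.

Along the way, $-1\le\gamma<0$, and
\[
-(\ln|\gamma|)_t=\epsilon B\phi^{-2}\le(1+C\delta)\,\epsilon\phi_y\phi^{-2}\le(1+C\delta)(\ln E)_t.
\]
Since $E\le2\rho$, and since $\delta|\ln\ell|\le\delta|\ln\delta|\to0$, we obtain
\[
\frac1{|\gamma|}\le\Big(\frac E{E_0}\Big)^{1+C\delta}\le\frac{C\rho}{r\ell}.
\]
By \eqref{eq:alpha}, $|\alpha/\gamma|\le C\nu\rho/r$. Then, \eqref{eq:key} shows that $\nu$ is bounded and that $\zeta=dZ+O(\rho/r)+o(1)$. At the exit, $y=o(1)$, and \eqref{eq:section} gives $dy=O(\rho/r)$. We apply Lemma~\ref{lem:T} and let $\rho\to0$, which completes the proof. \qed

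\subsection{Proof of Theorem~\ref{thm:assoc}}

We first note a consequence of \eqref{eq:VW}. If $Z$ is bounded and $|Z-\theta|$ is bounded below, then $W-V$ has the sign of $Z-\theta$ and is bounded away from zero, whether or not $\theta$ is bounded.

(i) By that observation, Theorem~\ref{thm:return} applies on fixed neighbourhoods of the points $(0,Z_i)$, with the branch $M_{w_i}$. Hence, $\Pi^q\to(0,M_w(Z))$ in $C^1$ near $(0,Z_0)$ in every admissible limit that respects the bounds on $\theta$. The fixed point $(0,Z_0)$ of the limiting map has multipliers $0$ and $a_w\ne1$. The claim follows from the Implicit Function Theorem.

(ii) Let $z_i$ be the $z$-coordinates of the successive intersections with $\Delta$. By \eqref{eq:zreturn},
\[
z_{i+1}=(a_{w_i}+o(1))z_i+(b_{w_i}+o(1))\delta.
\]
As $a_w\ne1$, periodicity implies $z_i/\delta\to Z_i$.

Suppose that $\ell\le e^{-c/\epsilon}$ along a subsequence. By \eqref{eq:rough}, the quantities $y-Y_2$, $z$ and $\delta$ are then exponentially small on $\Delta$. By Gronwall's inequality, with Lipschitz constant $C/\epsilon$, our orbit stays $o(1)$-close to the planar orbit through $Y_2$ for a fixed positive time. It therefore follows $\cS_{r_1}$ to a positive height, which contradicts convergence of the loop to $\Gamma^\LL$ or $\Gamma^\SS$.

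Thus, the limit is admissible, and $V\to0$ by Lemma~\ref{lem:T}. If $w_i=\LL$ and $\liminf\theta<Z_i$, then $W$ is positive and bounded away from zero at the $i$-th point, along a subsequence. By Theorem~\ref{thm:return}, that loop converges to $\Gamma^\SS$, which is a contradiction. The bound by $\theta_w^+$ is obtained in the same way. \qed

\subsection{Proof of Theorem~\ref{thm:canard}}

(i) The statements on the loop and on $Z\circ\Pi$ follow from Lemma~\ref{lem:limit}. Every $\Gamma_\sigma$ contains the point of $\cS_{a_3}$ at height $y_3/2$. Applying Lemma~\ref{lem:T} there, we find $V\circ\Pi\to0$. Smoothness follows from transversality of the flow to $\Delta$.

(ii) The loops along the path form a connected set in the Hausdorff metric. By (i) and Theorem~\ref{thm:return}, that set lies within $o(1)$ of the simple arc $\{\Gamma_\sigma\}$ and approaches both of its ends. It must therefore approach every point of the arc.

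(iii) The points in question are those in the image of $\Delta_h$ under $T^-$. Denote the coordinates on $\Delta_h$ by $(x,\tilde Z)$. By Lemma~\ref{lem:T}, $Z\circ T^-$ converges in $C^1$ to an increasing affine function of $\tilde Z$. The image can hence be parametrised by $(x,Z)$, and $W\to0$ in $C^1$ in these variables.

The divergence of the $(x,y,Z)$-system is $-F_x/\epsilon+O(1)$. As in Lemma~\ref{lem:limit}, the integral of $-F_x$ from $\Delta$ to $\Delta_h$ tends to $\mathcal I(h)$. The normal velocities on $\Delta$ and $\Delta_h$ are of order $1/\epsilon$ and $1$, respectively, and $\epsilon\ln\ell\to0$. Liouville's formula thus gives
\[
\Big|\det\frac{\partial(W,Z)}{\partial(x,\tilde Z)}\Big|=\exp\big(-(\mathcal I(h)+o(1))/\epsilon\big).
\]
Up to a factor that is bounded above and below, this determinant equals $\partial W/\partial x$ at constant $Z$. Integration in $x$ completes the proof. \qed

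\subsection{Proof of Proposition~\ref{prop:pam}}

We use the classical renormalisation argument. The statements for the words $\LL$ and $\SS$ are immediate. Let $A$ and $B$ be increasing affine contractions with slopes $a$ and $b$ and fixed points $Z_B<Z_A$. Writing compositions as products, we have
\[
AB-BA=(1-a)(1-b)(Z_A-Z_B)=:\mathcal G>0.
\]
The fixed points $P^-$ of $BA$ and $P^+$ of $AB$ satisfy $Z_B<P^-<P^+<Z_A$ and $P^+-P^-=\mathcal G/(1-ab)$.

For $\theta\in(Z_B,Z_A)$, consider the map that equals $A$ to the left of $\theta$ and $B$ to its right. The interval $[B\theta,A\theta]$ is invariant and absorbs all orbits that do not hit $\theta$. As $\mathcal G>0$, the two branches have disjoint images on it, even if both are extended to $\theta$. There are three open cases.
\begin{itemize}
\item If $P^-<\theta<P^+$, then $BA\theta<\theta<AB\theta$. The branches alternate. All other points of the interval, as well as both images of $\theta$, converge to the cycle $\{P^\pm\}$ without hitting $\theta$.
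\item If $P^+<\theta<Z_A$, then $BA\theta<AB\theta<\theta$. Every step $B$ is followed by $A$, and the map induces the pair $(A,AB)$ on $[AB\theta,A\theta]$. The constant $\mathcal G$ is multiplied by $a$.
\item If $Z_B<\theta<P^-$, the map similarly induces the pair $(BA,B)$, and $\mathcal G$ is multiplied by $b$.
\end{itemize}
Starting from $(M_\LL,M_\SS)$, we obtain all Farey words, with disjoint intervals $I_w=(P^-,P^+)$ of length \eqref{eq:length}. These lengths add up to $Z_\LL-Z_\SS$, since
\[
\sum_{\gcd(j,k)=1}\frac{a^jb^k}{1-a^jb^k}=\sum_{j,k\ge1}a^jb^k=\frac{ab}{(1-a)(1-b)}.
\]
The first case also gives the claims on attraction. The basin of the cycle is open and contains a punctured neighbourhood of $\theta$. Hence, its complement $\mathcal P$ is closed and discrete.

Next, let $w$ be any primitive word with both letters, and suppose that $\theta_w^-\le\theta\le\theta_w^+$. Then, $\theta\in(Z_\SS,Z_\LL)$, and the points $Z_i$ lie in $J=[M_\SS(\theta),M_\LL(\theta)]$. As the branches have disjoint images on $J$, each $Z_i$ determines its past itinerary, and hence $w_i$ by periodicity. It follows that $\theta_w^-<\theta_w^+$. The interval $I_w$ then meets that of a Farey word, where the cycle is unique.

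Finally, let $\theta\in I_w$, with $q\ge2$. The cycle bounds $q-1$ open intervals in $J$, one of which is $I_w$. By injectivity, each of the others is mapped onto one of these intervals, and no two have the same image. By contraction, none is periodic under these steps. They therefore form a chain that ends in $I_w$, and each contains exactly one point of $\mathcal P$. The two remaining end pieces of $J$ consist of images of points in $[P^-,P^+]$, or of $\theta$ itself, and do not meet $\mathcal P$. \qed

\subsection{Proof of Theorem~\ref{thm:global}}

By \eqref{eq:VW}, we have $W=V+m_0(Z-\theta_0)+o(1)$ in $C^1$, with $m_0=m/(1+m|\theta_0|)>0$. By Theorem~\ref{thm:canard}(i), the images of points with $|W|\le1$ are bounded independently of $R$. The remaining points are mapped by $M_\LL$ or $M_\SS$, up to $o(1)$. Hence, $\Pi(\cR)\subset\cR$ for $R$ large.

\medskip
\emph{Proof of (i).} For $\varrho>0$ small, let $Q=\{|V|\le\varrho^2,\ |Z-\theta_0|\le\varrho\}$. We call a path in $Q$ a \emph{crossing} if it joins the two sides $Z=\theta_0\pm\varrho$. The image of a crossing is a path with $V=o(1)$, along which $Z$ runs from $M_\LL(\theta_0)+O(\varrho)$ to $M_\SS(\theta_0)+O(\varrho)$.

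For $0\le j\le q-2$, let $\theta_j$ be the point from Proposition~\ref{prop:pam} that hits $\theta_0$ after $j$ steps. A piece of the image traverses the set $|Z-\theta_j|\le\sqrt\varrho$. By Theorem~\ref{thm:return}, the image of that piece under $\Pi^j$ contains a crossing, while the intermediate images stay at a fixed distance from $Q$. By induction, every finite sequence in $\{1,\dots,q-1\}$ occurs as a sequence of return times to $Q$. Distinct sequences with sum $n$ give orbits that separate by a fixed distance within $n$ steps. The number of such sequences grows like $\lambda_q^n$, which proves (i).

\medskip
\emph{Proof of (ii).} We proceed in three steps.

\emph{Step 1: orbits outside the basin.} By Theorem~\ref{thm:return}, $\Pi^q$ is a contraction on a fixed neighbourhood of each point of the MMO. The cycle of $M^{\theta_0}$ attracts each compact subset of $[-R,R]\setminus\mathcal P$ uniformly, through orbits that stay away from $\theta_0$. Hence, points with $V=o(1)$ and with $Z$ in such a subset lie in the basin of the MMO.

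An orbit outside the basin thus satisfies $V=o(1)$ and $\operatorname{dist}(Z,\mathcal P)=o(1)$ from its first iterate on, uniformly. In particular, it comes $o(1)$-close to $(0,\theta_0)$. By Theorem~\ref{thm:canard}(i) and compactness, its next loop is $o(1)$-close to $\Gamma_\sigma$ for some $\sigma\in\Sigma$. After $n(\sigma)$ loops, it is again $o(1)$-close to $(0,\theta_0)$. Apart from an initial segment, the orbit is therefore a sequence of such \emph{$\sigma$-excursions}.

\emph{Step 2: cross coordinates.} Fix $\sigma\in\Sigma$, and place a section $x=\mathrm{const}$ across the jump by which $\Gamma_\sigma$ leaves $\cS_{r_1}$. Let $(u,\tilde Z)$ be the values of $(y,Z)$ on that section. As the jump is not at the height of a fold, both parts of Lemma~\ref{lem:T} apply there. Since $\partial_{\tilde Z}T_0^->0$, we may parametrise nearby excursions by $u$ and by the initial value $Z$ on $\Delta$.

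Let $\sigma(u)$ be the parameter of the canard that departs at height $u$, on the same side as $\Gamma_\sigma$. Let $M_v$ be the composition of $n(\sigma)-1$ branches that takes $N_\sigma(\theta_0)$ to $\theta_0$. We mark the endpoint of the excursion by primes. By Lemma~\ref{lem:T} and Theorem~\ref{thm:return},
\[
W\to0,\qquad V'\to0,\qquad Z'\to M_v\big(N_{\sigma(u)}(Z)\big)
\]
in $C^1$, as functions of $(u,Z)$. Consequently, the map $(u,Z)\mapsto(V,W')$ converges in $C^1$ to
\[
\big(-m_0(Z-\theta_0),\ m_0(M_v(N_{\sigma(u)}(Z))-\theta_0)\big).
\]
By regularity of $\theta_0$, this limit is a local diffeomorphism onto a neighbourhood of the origin. Hence, for a fixed small $\varrho$, the $\sigma$-excursions with $|V|,|W'|\le\varrho$ are exactly the solutions of
\begin{equation}\label{eq:cross}
W=\mathcal W_\sigma(V,W')\quad\text{and}\quad V'=\mathcal V_\sigma(V,W'),
\end{equation}
where $\mathcal W_\sigma$ and $\mathcal V_\sigma$ have $C^1$-norm at most $\mu=o(1)$ on $[-\varrho,\varrho]^2$.

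\emph{Step 3: symbolic dynamics.} For each code $(\sigma_k)\in\Sigma^{\mathbb Z}$, the equations
\[
W_k=\mathcal W_{\sigma_k}(V_k,W_{k+1})\quad\text{and}\quad V_{k+1}=\mathcal V_{\sigma_k}(V_k,W_{k+1})
\]
have a unique solution in $[-\varrho,\varrho]^2$, by the contraction principle in the supremum norm. Distinct codes give distinct orbits, since they prescribe different canards. Let $\Lambda$ consist of these orbits, including the intermediate iterates.

Let hats denote either the difference of two $\sigma$-excursions or a tangent vector along one. By \eqref{eq:cross}, both $|\hat W|$ and $|\hat V'|$ are at most $\mu(|\hat V|+|\hat W'|)$. Hence,
\begin{align*}
|\hat V|\le|\hat W|\quad&\Longrightarrow\quad|\hat V'|\le|\hat W'|\ \text{ and }\ |\hat W|\le2\mu|\hat W'|,\\
|\hat W'|\le|\hat V'|\quad&\Longrightarrow\quad|\hat W|\le|\hat V|\ \text{ and }\ |\hat V'|\le2\mu|\hat V|.
\end{align*}
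These cone conditions show that $\Lambda$ is hyperbolic and that orbits depend continuously on their codes, which gives the conjugacy. They also show that two orbits with the same forward code converge to each other. By Step 1, every orbit outside the basin thus converges to an orbit in $\Lambda$.

On a line $V=\mathrm{const}$, the points with $n$ prescribed excursions lie in an interval of length at most $2\varrho(2\mu)^n$. As $2\mu|\Sigma|<1$, the points with an infinite forward code form a null set, by Fubini's theorem. The same holds for their preimages, since $\Pi$ is a diffeomorphism onto its image.

All invariant probability measures are carried by $\Lambda$ and the MMO. By the variational principle, the entropy is therefore that of the edge shift, namely $\ln\lambda$. If $\sigma\mapsto N_\sigma(\theta_0)$ is one-to-one, then its range is $J$. By Proposition~\ref{prop:pam}, $n(\sigma)$ then takes each of the values $1,\dots,q-1$ exactly once, and no other value.

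\medskip
\emph{Regular values.} For a word $v$, write $M_v(N_\sigma(Z))=a(\sigma)Z+b(\sigma)$. If $\theta_0\in I_w$ is not regular, then it is fixed by such a map, for some $\sigma$ that violates regularity. As that map is not the identity, $a(\sigma)\neq1$ and $\theta_0=\Theta_v(\sigma):=b(\sigma)/(1-a(\sigma))$. Either $\sigma$ is one of the four excluded values, or $\Theta_v'(\sigma)=0$. Since there are countably many words, Sard's theorem shows that these $\theta_0$ form a null set. The intervals $I_w$ cover almost all of $\mathbb R$, so the claim follows. If $H<0$ on the critical manifold, then every $N_\sigma$ is a contraction, and no such composition is the identity. \qed

\section{An example}\label{sec:example}

We evaluate our formulae for the polynomial system that is simulated in \cite[Section 6]{PHDP}. There, $g=\frac12-x$, $x_1=-2$, $x_2=-1$ and $x_4=1$, so Assumption~\ref{A4} holds. The coefficients of $F$ give
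\[
F_0''(-1)\approx2.485,\qquad F_0''(1)\approx2.637,\qquad m\approx0.0638,
\]
whence $\kappa\approx-23.6$. Consider the branches $M_\LL(Z)=0.3Z+7$ and $M_\SS(Z)=0.9Z-2$, for which the signature $1^3$ is reported in \cite[Table 1]{PHDP}. We have $Z_\SS=-20$ and $Z_\LL=10$. Theorem~\ref{thm:assoc} yields the following ranges as $(\epsilon,\delta)\to(0,0)$.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Signature & $I_w$ & Range of $\epsilon/\delta^{3/2}$\\
\hline
$1^3$ & $(-0.406,\ 1.771)$ & $(0,\ 0.00225)$\\
$1^4$ & $(-2.845,\ -0.939)$ & $(0.0079,\ 0.042)$\\
SAOs only & $(-\infty,\ -20)$ & $(0.78,\ \infty)$\\
\hline
\end{tabular}
\end{center}

Thus, increasing $\epsilon$ alone produces signatures that the unshifted PAM does not have. The simulations in \cite{PHDP} have $\epsilon/\delta^{3/2}\approx0.0003$, which lies in the first range. By Theorem~\ref{thm:global}, in the limit, the stable MMO with signature $1^3$ coexists with canard dynamics of entropy at least $\ln\lambda_4$, where $\lambda_4\approx1.839$.

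\section{Conclusions}\label{sec:concl}

We have shown that the correspondence between jump-induced MMOs and PAMs holds without an ordering of the two small parameters, and in both directions, once the discontinuity is moved to $\theta(\epsilon,\delta)$. The displacement is the difference of the delays at the two connected folds. The discontinuity itself unfolds into an exponentially thin strip of canards. For contracting PAMs and regular $\theta_0$, that strip carries all recurrent dynamics other than the stable MMO.

Some questions remain open. Our results locate the boundary of each region of existence only up to $o(1)$ in $\theta$, and they do not identify the bifurcations that occur there. Theorem~\ref{thm:global}(ii) does not cover non-regular values of $\theta_0$ or expanding branches; in those cases, further attractors of the kind studied in \cite{GWY} seem possible. Finally, we have kept the convention of \cite{PHDP} that both singular loops lie in the plane $z=0$. Without it, we expect the delay at the folds to alter the branches of the limiting map as well as its discontinuity.

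\end{document}
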